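\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RP}{\textsc{RectPart}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\LP}{\mathrm{LP}}

\title{Rectilinear Partitioning of Arrays\\ Has Approximation Threshold $2^{d-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rectilinear partitioning we receive an array of non-negative integers and numbers $p_1,p_2$. We have to cut the array by at most $p_1-1$ horizontal and $p_2-1$ vertical lines so that the heaviest resulting tile is as light as possible. No ratio below $2$ is achievable unless $\mathrm{P}=\mathrm{NP}$, and the best known ratio has been $4$ for over twenty years. We close this gap with a deterministic $2$-approximation algorithm. For $d$-dimensional arrays the algorithm has ratio $2^{d-1}$, where $d^d$ was known before.

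The ratio is optimal in every dimension. For each fixed $d\ge2$ we prove that it is NP-hard to tell whether a binary array has optimum $1$ or optimum at least $2^{d-1}$. We also give a combinatorial version of the algorithm, which takes linear time when the number of cuts is small, and a trade-off between the number of cuts and the weight of the tiles. The symmetric problem, in which all directions must be cut at the same places, has the same threshold $2^{d-1}$.
\end{abstract}

\section{Introduction}

We study tilings of an array in which every cut runs through the whole array, so that the tiles form a grid. The problem is known as \emph{rectilinear partitioning}, \emph{generalized block distribution} or \emph{$p\times q$ partitioning}. The weight of a tile is the sum of its entries.

\medskip\noindent\textbf{\RP:} The input is a two-dimensional array $A$ of non-negative integers and positive integers $p_1,p_2$. We split the rows into at most $p_1$ intervals and the columns into at most $p_2$ intervals. A row interval and a column interval together define a tile. The goal is to minimize the largest weight of a tile.

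\medskip\noindent\textbf{Symmetric \RP:} Here $A$ is square, $p_1=p_2$, and the rows and the columns have to be split in the same way.

\medskip
In the $d$-dimensional versions we are given $p_1,\dots,p_d$, and the $i$-th axis is split into at most $p_i$ intervals.

\medskip\noindent\textbf{Motivation:} The problem models the distribution of an irregular workload over a mesh of processors. The heaviest tile determines the parallel running time, and the grid structure keeps the communication pattern regular. Applications to particle simulations, sparse matrix products and graph algorithms, some of them three-dimensional, are described in \cite{SGORP,Saule,Yasar}.

\medskip\noindent\textbf{Related Work:} If the tiles need not form a grid, we obtain the problem \textsc{RTile} of Khanna, Muthukrishnan and Paterson \cite{KMP}. Ghosal, Meesum and Paluch \cite{GMP} approximate \textsc{RTile} on binary arrays of large weight within a ratio close to $\frac32$.

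In \emph{rectangle stabbing} one looks for the fewest axis-parallel lines that meet all the given rectangles. Gaur, Ibaraki and Krishnamurti \cite{GIK} gave a $2$-approximation for it, and a $d$-approximation in dimension $d$. Elbassioni, Gajjala and Ray \cite{EGR} recently showed that these ratios are optimal. Kovaleva and Spieksma \cite{KS} studied the variant in which each rectangle has to be met a prescribed number of times.

\medskip\noindent\textbf{Previous Work:} Nicol \cite{Nicol} and Manne and S{\o}revik \cite{MS96} proposed heuristics for \RP\ that optimize the rows and the columns in turn. Grigni and Manne \cite{GM} proved that the problem is NP-hard, and their reduction excludes every ratio below $2$ (see \cite{AHM}). Khanna, Muthukrishnan and Skiena \cite{KMS} obtained the first constant ratio. Gaur et al.\ \cite{GIK} lowered it to $4$, and obtained $d^d$ in dimension $d$. They stab all overweight rectangles with twice the allowed number of lines and then discard every second line. Muthukrishnan and Suel \cite{MS05} gave much faster algorithms based on iterative reweighting. These reach ratio $4+\varepsilon$, and smaller ratios if additional tiles are allowed.

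To our knowledge the ratios $4$ and $d^d$ have not been improved; see the accounts in \cite{SGORP,Saule}. For $d\ge3$ we know of no lower bound better than $2^{\lfloor d/2\rfloor}$, which follows by taking products of planar instances. Ya\c{s}ar et al.\ \cite{Yasar} proved that the symmetric problem is NP-hard and gave heuristics for it.

\medskip\noindent\textbf{Our Results:} We determine the best polynomial-time approximation ratio of \RP\ in every dimension, assuming $\mathrm{P}\ne\mathrm{NP}$.
\begin{itemize}
\item There is a deterministic $2^{d-1}$-approximation algorithm that uses no additional cuts (Theorem~\ref{thm:lp}). In the plane its ratio is $2$, which matches the lower bound of Grigni and Manne.
\item For every fixed $d\ge2$, achieving any ratio below $2^{d-1}$ is NP-hard, even for binary arrays (Theorem~\ref{thm:hard}). This is new for $d\ge3$.
\item The ratio $2^{d-1}$ can be reached without solving a linear program (Theorem~\ref{thm:fast}). For a binary $n\times n$ array and $p_1=p_2=p$ the running time is $O(n^2+(n+p^2)p^3\log^2 n)$.
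\end{itemize}

Our approach resembles that of \cite{GMP}. There, an array is swept and a \emph{boundary} is placed each time a threshold is exceeded. Each boundary has a \emph{type}, which records how many tiles its weight calls for. The inequalities coming from all directions are put into one linear program, which shows that at least one direction behaves well. We assign a type to every subarray, namely the number of cuts that its weight calls for. Our program requires a subarray of type at least $d$ to contain $d$ fractional cuts, summed over all directions. One direction then contributes a whole unit, and the sweep in that direction is forced to cut the subarray.

The program of \cite{GMP} has array weights as variables and serves only the analysis, and we use none of the theorems of that paper. Fractional cuts as variables come from \cite{GIK}, where each overweight rectangle asks for one cut. Asking for $d$ cuts in the heavier subarrays is what removes the need for additional lines.

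For the lower bound we combine a variant of Feige's multi-prover system \cite{Feige} with forced cuts in the spirit of \cite{GM}. The difficulty is that for $d\ge3$ no cut can really be forced, because skipping a cut costs only a factor of $2$. We therefore provide a separate gadget for every set of directions in which a solution may skip a cut.

\medskip\noindent\textbf{Organization:} Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:types} introduces types and boundaries. Section~\ref{sec:lp} gives the algorithm in its simplest form, and Section~\ref{sec:fast} gives the combinatorial version. The lower bound is proved in Section~\ref{sec:tight}. Sections~\ref{sec:dual} and~\ref{sec:sym} deal with additional cuts and with the symmetric problem.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Let $A$ be an array of size $n_1\times\dots\times n_d$ with non-negative integer entries, not all zero. It is given explicitly and has $N=n_1\cdots n_d$ entries. A \emph{box} is a product $R=I_1\times\dots\times I_d$ of non-empty intervals $I_i\subseteq[n_i]$. Its weight $w(R)$ is the sum of its entries. There are at most $N^2$ boxes.

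For $g\in[n_i-1]$, the \emph{gap} $g$ of direction $i$ is the place between the indices $g$ and $g+1$. The gaps of direction $i$ \emph{inside} $R$ are
\[
\inn_i(R)=\{g : g\in I_i \text{ and } g+1\in I_i\}.
\]

\begin{definition}
A \emph{grid} is a tuple $(C_1,\dots,C_d)$, where $C_i$ is a set of gaps of direction $i$, called \emph{cuts}. The cuts split $[n_i]$ into $|C_i|+1$ intervals, called \emph{strips}. A \emph{tile} is a product of strips, one from each direction. The \emph{load} of a grid is the largest weight of its tiles. A grid is \emph{admissible} if $|C_i|\le p_i-1$ for all $i$. The smallest load of an admissible grid is denoted by $\OPT$.
\end{definition}

Note that $\OPT$ is a positive integer.

\begin{fact}\label{fact:pieces}
If a grid has $c$ cuts inside a box $R$, counted over all directions, then $R$ is covered by at most $2^c$ tiles.
\end{fact}

Indeed, if $c_i$ of these cuts have direction $i$, then $R$ meets $\prod_i(c_i+1)\le\prod_i2^{c_i}=2^c$ tiles.

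We will put non-negative \emph{masses} $u_{i,g}$ on the gaps. We write $|u_i|=\sum_g u_{i,g}$ for the total mass of direction $i$, and $u_i(R)=\sum_{g\in\inn_i(R)}u_{i,g}$ for its mass inside $R$.

\section{The Types and the Boundaries}\label{sec:types}

Types tell us how many cuts an optimal grid must spend on a box. Boundaries turn masses into cuts.

\begin{definition}
The \emph{type} of a box $R$, denoted $t(R)$, is the least integer $t\ge0$ such that $w(R)\le 2^t\,\OPT$.
\end{definition}

\begin{lemma}\label{lem:type}
An optimal grid has at least $t(R)$ cuts inside every box $R$. In particular, if $k\ge1$ is an integer and $w(R)>2^{k-1}\OPT$, then it has at least $k$ cuts inside $R$.
\end{lemma}

\begin{proof}
Suppose it has $c$ cuts inside $R$. By Fact~\ref{fact:pieces}, $R$ is covered by at most $2^c$ tiles, each of weight at most $\OPT$. Hence $w(R)\le2^c\,\OPT$, that is, $c\ge t(R)$.
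\end{proof}

\begin{definition}\label{def:boundary}
Let $u_i$ be masses on the gaps of direction $i$ and let $r$ be a positive integer. Scan the gaps in increasing order, adding their masses to a counter that starts at $0$. Whenever the counter exceeds $|u_i|/r$, select the current gap and reset the counter to $0$. The selected gaps are the \emph{$r$-boundaries} of $u_i$.
\end{definition}

\begin{lemma}\label{lem:sweep}
There are at most $r-1$ $r$-boundaries of $u_i$. If they are used as the cuts of direction $i$, then every tile $R$ satisfies $u_i(R)\le|u_i|/r$.
\end{lemma}

\begin{proof}
If $|u_i|=0$, no gap is selected and both claims hold. Otherwise, each reset discards a mass greater than $|u_i|/r$, so there are fewer than $r$ resets. The gaps inside a strip are scanned one after another and none of them is selected. Hence their total mass is at most $|u_i|/r$.
\end{proof}

\section{A $2^{d-1}$-approximation}\label{sec:lp}

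For an integer $U\ge0$ let $\LP(U)$ be the following system, which has a variable $x_{i,g}\ge0$ for each gap $g$ of each direction $i$.
\begin{align}
|x_i|&\le p_i-1 &&\text{for each } i\in[d],\label{eq:budget}\\
x_1(R)+\dots+x_d(R)&\ge d &&\text{for each box $R$ with } w(R)>U.\label{eq:demand}
\end{align}

\begin{example}
Let $d=2$ and $\OPT=1$, and suppose that $A$ contains a $2\times2$ box $R$ filled with ones. Put mass $\frac12$ on each of the two gaps inside $R$. This meets the stabbing constraint of $R$, which asks for total mass $1$. Yet both sweeps may pass over these gaps and leave a tile of weight $4$. The box has type $2$, and in $\LP(2)$ it asks for total mass $2$. One of the two gaps then has mass at least $1$, and it becomes a boundary.
\end{example}

\begin{lemma}\label{lem:feasible}
If $U\ge2^{d-1}\OPT$, then $\LP(U)$ is feasible.
\end{lemma}

\begin{proof}
Put $x_{i,g}=1$ on the cuts of an optimal grid and $x_{i,g}=0$ elsewhere. The grid is admissible, which gives \eqref{eq:budget}. Lemma~\ref{lem:type} with $k=d$ gives \eqref{eq:demand}.
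\end{proof}

\begin{lemma}\label{lem:round}
Let $x$ be a solution of $\LP(U)$ and let $C_i$ be the set of $p_i$-boundaries of $x_i$. Then $(C_1,\dots,C_d)$ is an admissible grid of load at most $U$.
\end{lemma}

\begin{proof}
The grid is admissible by Lemma~\ref{lem:sweep}. By the same lemma and \eqref{eq:budget}, every tile $R$ satisfies
\[
\sum_{i=1}^d x_i(R)\le\sum_{i=1}^d\frac{p_i-1}{p_i}<d .
\]
Since $x$ satisfies \eqref{eq:demand}, this is possible only if $w(R)\le U$.
\end{proof}

The system $\LP(U)$ has at most $N^2+d$ constraints besides non-negativity. Increasing $U$ only removes constraints, and $\LP(w(A))$ is feasible. So binary search finds, in polynomial time, the least $U$ for which $\LP(U)$ is feasible. By Lemma~\ref{lem:feasible} this $U$ is at most $2^{d-1}\OPT$. Lemma~\ref{lem:round} now gives the following.

\begin{theorem}\label{thm:lp}
The $d$-dimensional \RP\ problem has a deterministic polynomial-time $2^{d-1}$-approximation algorithm. In particular, two-dimensional \RP\ has a $2$-approximation algorithm.
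\end{theorem}

\noindent\textbf{Remark:} The proof needs only that the weight of a box is monotone under inclusion and subadditive over partitions into boxes. The theorem therefore holds for every such integer weight function that can be evaluated in polynomial time.

\section{A $2^{d-1}$-approximation without Linear Programming}\label{sec:fast}

In this section $d$ is fixed. We replace the linear program by iterative reweighting, which Muthukrishnan and Suel \cite{MS05} applied to array partitioning. Reweighting usually loses a factor $1+\varepsilon$. Here nothing is lost in the ratio, because the inequality in the proof of Lemma~\ref{lem:round} has slack $\sum_i1/p_i$.

We may assume that $n_i\ge2$, by padding with zeros, and that $p_i\le n_i$. Let $n=\max_i n_i$ and $p=\max_i p_i$. Running times refer to a word RAM whose words can hold $N$ and $w(A)$.

\begin{algorithm}[ht]
\caption{\textsc{Test}$(U)$}
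\begin{algorithmic}[1]
\State $S\gets4p^3n$, \ $K\gets4p^3\lceil\log_2n\rceil$, \ and $u_{i,g}\gets1$ for all $i,g$
\For{$K$ rounds}
  \State $C_i\gets$ the $p_i$-boundaries of $u_i$, for each $i\in[d]$
  \If{$(C_1,\dots,C_d)$ has load at most $U$} \Return this grid \EndIf
  \State $R\gets$ a tile of this grid with $w(R)>U$
  \State for all $i,g$: \ $v_{i,g}\gets(p+1)\,u_{i,g}$ if $g\in\inn_i(R)$, and $v_{i,g}\gets p\,u_{i,g}$ otherwise
  \State for all $i,g$: \ $u_{i,g}\gets\lceil S\,v_{i,g}/|v_i|\rceil$
\EndFor
\State \Return failure
\end{algorithmic}
\end{algorithm}

Every returned grid is admissible by Lemma~\ref{lem:sweep}. All the masses $u_{i,g}$ are positive integers not exceeding $S$.

\begin{lemma}\label{lem:test}
If $U\ge2^{d-1}\OPT$, then \textsc{Test}$(U)$ returns a grid.
\end{lemma}

\begin{proof}
Call $u_{i,g}/|u_i|$ the \emph{share} of the gap $g$. Fix an optimal grid $(C_1^*,\dots,C_d^*)$ and put
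\[
\Phi=\sum_{i=1}^d\sum_{g\in C_i^*}\ln\frac{u_{i,g}}{|u_i|}.
\]
We always have $\Phi\le0$, and initially $\Phi\ge-d(p-1)\ln n$.

Consider a round that does not return, and let $R$ be the tile it picks. By Lemma~\ref{lem:sweep},
\[
|v_i|=p|u_i|+u_i(R)\le p|u_i|\Bigl(1+\frac1{p\,p_i}\Bigr).
\]
The new masses of direction $i$ sum to at most $S+n$, so the new share of $g$ is at least $\frac{S}{S+n}\cdot\frac{v_{i,g}}{|v_i|}$. Thus the share of every gap of direction $i$ is multiplied by at least
\[
\Bigl(1+\frac1{p\,p_i}\Bigr)^{-1}\Bigl(1+\frac nS\Bigr)^{-1},
\]
and a gap inside $R$ gains a further factor $1+\frac1p$. By Lemma~\ref{lem:type}, at least $d$ optimal cuts lie inside $R$. Since $y-y^2/2\le\ln(1+y)\le y$ for $y\ge0$, the potential grows by at least
\begin{align*}
d\ln\Bigl(1+\frac1p\Bigr)-\sum_{i=1}^d(p_i-1)\Bigl(\frac1{p\,p_i}+\frac nS\Bigr)
&\ge\frac dp-\frac d{2p^2}-\frac dp\Bigl(1-\frac1p\Bigr)-\frac{dpn}{S}
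=\frac d{4p^2}.
\end{align*}
After $K$ such rounds we would have $\Phi\ge dp\ln n-d(p-1)\ln n>0$, which is impossible.
\end{proof}

We now run a binary search. It maintains an integer $\ell<2^{d-1}\OPT$ and an admissible grid of load at most an integer $h>\ell$. We start with $\ell=0$, $h=w(A)$ and the grid without cuts. While $h-\ell>1$, we call \textsc{Test}$(U)$ for $U=\lfloor(\ell+h)/2\rfloor$. On success we set $h=U$ and keep the returned grid. On failure we set $\ell=U$, which Lemma~\ref{lem:test} justifies. At the end $h=\ell+1\le2^{d-1}\OPT$.

Prefix sums of $A$ are computed once, in time $O(N)$, and give the weight of any box in constant time. Each round then takes time $O(n+p^d)$.

\begin{theorem}\label{thm:fast}
For fixed $d$, a $2^{d-1}$-approximate solution of \RP\ can be found deterministically in time $O\bigl(N+(n+p^d)\,p^3\log n\,\log w(A)\bigr)$.
\end{theorem}

For a binary $n\times n$ array this is $O(n^2)$ whenever $p^3\log^2n=O(n)$.

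\section{Tightness of Approximation}\label{sec:tight}

We now show that no polynomial-time algorithm has a better ratio.

\begin{theorem}\label{thm:hard}
Fix $d\ge2$. Given a binary $n\times\dots\times n$ array of dimension $d$ and a number $p=p_1=\dots=p_d$, it is NP-hard to distinguish between $\OPT\le1$ and $\OPT\ge2^{d-1}$. Hence, unless $\mathrm{P}=\mathrm{NP}$, \RP\ has no polynomial-time approximation algorithm with a ratio below $2^{d-1}$.
\end{theorem}

The basic gadget is a $2\times\dots\times2$ cube with ones at the corners whose coordinate sum is even. Left uncut, it has weight $2^{d-1}$. If it is cut in at least $d-1$ directions, every piece has weight at most $1$. We need a problem that makes it hard to choose between these two outcomes, and we derive it from Label Cover.

\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:lc}
For every $\delta>0$ there is a finite set $\Sigma$ for which the following problem is NP-hard. The input is a bipartite graph with sides $X,Y$ and a non-empty edge set $E\subseteq X\times Y$, together with a relation $\Pi_e\subseteq\Sigma\times\Sigma$ for each $e\in E$. A labelling $\lambda:X\cup Y\to\Sigma$ satisfies $e=(x,y)$ if $(\lambda(x),\lambda(y))\in\Pi_e$. One has to distinguish instances in which some labelling satisfies all the edges from instances in which every labelling satisfies at most $\delta|E|$ edges.
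\end{theorem}

The next lemma is a form of Feige's multi-prover system \cite{Feige}. We prove the form that we need. Given a set $Q$ of \emph{questions} and a set $\Gamma$ of \emph{answers}, a \emph{strategy} is a map $Q\to\Gamma$.

\begin{lemma}\label{lem:provers}
Fix $d\ge2$. Given $Q$, $\Gamma$ and a graph $G$ on the vertex set $[d]\times Q\times\Gamma$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] For some strategy $\sigma$, the set $\{(i,q,\sigma(q)):i\in[d],\,q\in Q\}$ is independent in $G$.
\item[No:] For all strategies $\sigma_1,\dots,\sigma_d$ there are questions $q_1,\dots,q_d$ such that the vertices $(i,q_i,\sigma_i(q_i))$, $i\in[d]$, are pairwise adjacent.
\end{description}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lc} with $\delta=1/d^2$. Let $Q=(X\cup Y)^d$ and $\Gamma=\Sigma^d$. For $i<j$, join $(i,q,\gamma)$ with $(j,q',\gamma')$ if $e=(q[j],q'[i])$ belongs to $E$ and $(\gamma[j],\gamma'[i])\notin\Pi_e$. There are no other edges. If a labelling $\lambda$ satisfies all of $E$, then $\sigma(q)=(\lambda(q[1]),\dots,\lambda(q[d]))$ witnesses the Yes case.

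Suppose that every labelling satisfies at most $\delta|E|$ edges, and let $\sigma_1,\dots,\sigma_d$ be strategies. For each pair $i<j$ choose an edge $e_{ij}=(x_{ij},y_{ij})\in E$, uniformly and independently. Put $q_i[j]=x_{ij}$ and $q_j[i]=y_{ij}$, and let each $q_i[i]$ be one fixed vertex.

Fix a pair $i<j$ and condition on all the chosen edges other than $e_{ij}$. Then $\sigma_i(q_i)[j]$ is a function of $x_{ij}$ alone, and $\sigma_j(q_j)[i]$ is a function of $y_{ij}$ alone. These two functions form a labelling, which satisfies $e_{ij}$ with probability at most $\delta$. When it does not, $(i,q_i,\sigma_i(q_i))$ and $(j,q_j,\sigma_j(q_j))$ are adjacent. Since $\binom d2\delta<1$, with positive probability all the pairs are adjacent.
\end{proof}

We turn an instance of Lemma~\ref{lem:provers} into an array. Identify $\Gamma$ with $[s]$, and put $m=3s$ and $M=4^d+1$.

\medskip\noindent\textbf{The axes.} All $d$ axes have the same layout. A \emph{group} is a run of $2m-1$ consecutive indices, named in order
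\[
a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ a_{m-1},\ b_{m-1},\ a_m .
\]
The indices $a_1,\dots,a_m$ are its \emph{anchors}. We also put $b_0=a_1$ and $b_m=a_m$, and call $b_0,\dots,b_m$ its \emph{marks}. The \emph{rank} of $b_j$ is $j$. For $j\in[m]$, the $j$-th \emph{window} of the group is the pair $\{b_{j-1},b_j\}$, and its \emph{answer} is $\lceil j/3\rceil$.

A \emph{zone} is a concatenation of $|Q|$ groups, one for each question. An axis is a concatenation of $M$ zones, numbered $1,\dots,M$. Thus $n=M|Q|(2m-1)$. We set $p=M|Q|m$, which is the number of anchors on an axis. For a mark $b$ in a group of the question $q$, let
\[
\Lambda(b)=\{(q,\gamma):\gamma\text{ is the answer of a window containing }b\}.
\]
The \emph{extended zone} $Z_k$ consists of zone $k$ and, if $k<M$, the first index of zone $k+1$. Any two successive anchors lie in a common extended zone.

\medskip\noindent\textbf{The blocks.} For $z\in[M]^d$ define the \emph{block} $B(z)=Z_{z_1}\times\dots\times Z_{z_d}$. List the non-empty subsets of $[d]$ as $H_1,\dots,H_{2^d-1}$. The block $B(z)$ gets the \emph{colour} $H_k$ if
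\[
\sum_{i=1}^d2^{i-1}z_i\equiv k\,2^d\pmod M .
\]
The residues $k\,2^d$ are distinct, so a block has at most one colour. The remaining blocks are uncoloured.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item For every non-empty $H\subseteq[d]$ and every choice of $z_i\in[M]$ for $i\notin H$, the coordinates $z_i$, $i\in H$, can be chosen so that $B(z)$ has the colour $H$.
\item Distinct coloured blocks are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, pick $i\in H$ and fix the other coordinates in $H$ arbitrarily. As $M$ is odd, $2^{i-1}z_i$ runs through all the residues when $z_i$ runs through $[M]$.

For the second claim, suppose that $z\ne z'$ and that $B(z)$ and $B(z')$ intersect and have the colours $H_k$ and $H_{k'}$. Then $|z_i-z_i'|\le1$ for all $i$. Put $\Delta=\sum_i2^{i-1}(z_i-z_i')$. The last non-zero term of this sum outweighs all the earlier ones, so $0<|\Delta|<2^d$. The number $\Delta-(k-k')2^d$ is divisible by $M$, and its absolute value is less than $2^d+(2^d-2)2^d<M$. So it is zero and $2^d$ divides $\Delta$, a contradiction.
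\end{proof}

\noindent\textbf{The array.} Entries outside the coloured blocks are $0$. Let $B(z)$ have the colour $H$. An entry $(t_1,\dots,t_d)\in B(z)$ equals $1$ if the following four conditions hold, and equals $0$ otherwise.
\begin{enumerate}
\item[(A)] For each $i\notin H$, the index $t_i$ is an anchor.
\item[(B)] For each $i\in H$, the index $t_i$ is a mark of a group in zone $z_i$.
\item[(C)] The sum of the ranks of the marks $t_i$, $i\in H$, is even.
\item[(D)] There are pairs $(q_i,\gamma_i)\in\Lambda(t_i)$, $i\in H$, such that the vertices $(i,q_i,\gamma_i)$ are pairwise adjacent in $G$.
\end{enumerate}
Condition (D) is automatic when $|H|=1$. Since $d$ is fixed, the array can be built in polynomial time.

\begin{example}
Let $s=2$, so that $m=6$. In the next proof, the answers $1$ and $2$ are encoded by the following two ways of splitting a group into six strips:
\begin{gather*}
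a_1\mid b_1\,a_2\,b_2\mid a_3\,b_3\mid a_4\,b_4\mid a_5\,b_5\mid a_6,\\
a_1\mid b_1\,a_2\mid b_2\,a_3\mid b_3\,a_4\mid b_4\,a_5\,b_5\mid a_6 .
\end{gather*}
In each case exactly one window lies within a strip. It is the middle one of the three windows that carry the encoded answer.
\end{example}

\begin{lemma}\label{lem:yes}
In the Yes case there is an admissible grid of load at most $1$. It has the same cuts in all directions.
\end{lemma}

\begin{proof}
Let $\sigma$ be the strategy from the Yes case. On every axis we cut between successive groups. In a group of the question $q$ we let $j=3\sigma(q)-1$, so that $2\le j\le m-1$. We put $b_k$ in one strip with $a_{k+1}$ for $1\le k<j$, and in one strip with $a_k$ for $j\le k\le m-1$. Every strip has exactly one anchor, so there are $p$ strips.

Call the strip $\{b_{j-1},a_j,b_j\}$ \emph{wide}. It has two marks, whose ranks have different parity. Every other strip of the group has one mark. The marks $b_{j-1}$ and $b_j$ belong only to the windows $j-1$, $j$ and $j+1$, so
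\begin{equation}\label{eq:wide}
\Lambda(b_{j-1})=\Lambda(b_j)=\{(q,\sigma(q))\}.
\end{equation}

The first index of every group is a strip on its own. Hence every extended zone is a union of strips, and every block is a union of tiles. By Lemma~\ref{lem:blocks}, a tile $T$ that meets a coloured block is contained in it and meets no other coloured block. Let $H$ be the colour of that block.

If $T$ has wide strips in two directions of $H$, then by \eqref{eq:wide} and the choice of $\sigma$ no entry of $T$ satisfies (D). Suppose that it has a wide strip in at most one direction of $H$. Then at most two entries of $T$ satisfy (A) and (B). If there are two, their rank sums differ by one, so only one of them satisfies (C). In all cases $w(T)\le1$.
\end{proof}

\begin{lemma}\label{lem:no}
In the No case every admissible grid has load at least $2^{d-1}$.
\end{lemma}

\begin{proof}
Fix an admissible grid. Call a direction \emph{regular} if none of its strips contains two anchors.

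Let $i$ be an irregular direction. Some strip contains two successive anchors. Let $T_i$ be this pair of anchors, and choose $z_i$ so that $T_i\subseteq Z_{z_i}$.

Let $i$ be a regular direction. It has $p$ anchors and at most $p$ strips, so every strip contains exactly one anchor. Groups begin and end with anchors, so successive groups are separated by a cut, and each group is a union of exactly $m$ strips. A group has $m+1$ marks. Therefore every group has a window that lies within one strip.

Let $H$ be the set of regular directions. We distinguish two cases.

\emph{Case 1: $H\ne\emptyset$.} The coordinates $z_i$, $i\notin H$, have been chosen above. By Lemma~\ref{lem:blocks} we can choose the others so that $B(z)$ has the colour $H$. For $i\in H$ and $q\in Q$, consider the group of $q$ in zone $z_i$ of direction $i$. Select a window of this group that lies within one strip, and let $\sigma_i(q)$ be its answer. For $i\notin H$ let $\sigma_i$ be any strategy. The No case provides questions $q_1,\dots,q_d$ such that the vertices $(i,q_i,\sigma_i(q_i))$ are pairwise adjacent. For $i\in H$ let $T_i$ be the window selected for $q_i$.

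The set $T_1\times\dots\times T_d$ has $2^d$ entries. It lies in $B(z)$ and within one tile. All its entries satisfy (A) and (B). They also satisfy (D), because $(q_i,\sigma_i(q_i))\in\Lambda(b)$ for every $i\in H$ and both marks $b\in T_i$. The two marks of a window have ranks of different parity, so exactly half of the entries satisfy (C). The tile therefore has weight at least $2^{d-1}$.

\emph{Case 2: $H=\emptyset$.} Keep $T_i$ and $z_i$ for $i\ge2$, and choose $z_1$ anew so that $B(z)$ has the colour $\{1\}$. Let $b$ be a mark of rank $0$ in zone $z_1$. The $2^{d-1}$ entries of $\{b\}\times T_2\times\dots\times T_d$ lie in $B(z)$ and within one tile, and all of them satisfy (A)--(D).
\end{proof}

Theorem~\ref{thm:hard} follows from Lemmas~\ref{lem:provers}, \ref{lem:yes} and~\ref{lem:no}.

\section{Trading Cuts for Load}\label{sec:dual}

In the dual problem the load is prescribed and the number of cuts is to be minimized. Gaur et al.\ \cite{GIK} showed that the optimal load can be attained with $d$ times as many cuts as allowed, while Theorem~\ref{thm:lp} uses no additional cuts. Boxes of intermediate types interpolate between these two results.

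Let $k\in[d]$, and replace the right-hand side of \eqref{eq:demand} by $k$. By Lemma~\ref{lem:type} the new system is feasible for $U\ge2^{k-1}\OPT$. Take a solution $x$ for the least feasible $U$. In direction $i$ cut at the $r_i$-boundaries of $x_i$, where $r_i=\lfloor d(p_i-1)/k\rfloor+1$. By Lemma~\ref{lem:sweep}, every tile $R$ has $x_i(R)\le(p_i-1)/r_i<k/d$ for all $i$. So $\sum_ix_i(R)<k$, and hence $w(R)\le U$.

\begin{theorem}
For every $k\in[d]$ one can find in polynomial time a grid of load at most $2^{k-1}\OPT$ that has at most $\lfloor d(p_i-1)/k\rfloor$ cuts in each direction $i$.
\end{theorem}

\section{The Symmetric \RP\ Problem}\label{sec:sym}

Now let $n_1=\dots=n_d$ and $p_1=\dots=p_d$, and require $C_1=\dots=C_d$. Let $\OPT$ denote the optimum of this problem. The proof of Lemma~\ref{lem:type} applies to it unchanged.

Add the equations $x_{1,g}=\dots=x_{d,g}$ to $\LP(U)$. An optimal symmetric grid satisfies them, so Lemma~\ref{lem:feasible} remains true. Equal masses have equal boundaries, so the grid of Lemma~\ref{lem:round} is symmetric. For the lower bound, the grid of Lemma~\ref{lem:yes} is symmetric, and Lemma~\ref{lem:no} holds for all admissible grids.

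\begin{theorem}
The $d$-dimensional Symmetric \RP\ problem has a deterministic polynomial-time $2^{d-1}$-approximation algorithm. For every fixed $d\ge2$, achieving a smaller ratio is NP-hard, even for binary arrays.
\end{theorem}

\end{document}
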